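\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Coker}{\operatorname{Coker}\nolimits}
\newcommand{\depth}{\operatorname{depth}\nolimits}
\newcommand{\Tor}{\operatorname{Tor}\nolimits}
\newcommand{\Tatetor}{\operatorname{\widehat{Tor}}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\renewcommand{\H}{\operatorname{H}\nolimits}
\newcommand{\cx}{\operatorname{cx}\nolimits}
\newcommand{\pd}{\operatorname{pd}\nolimits}
\newcommand{\ann}{\operatorname{ann}\nolimits}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lt}{\otimes^{\mathbf{L}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
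\newtheorem*{remark}{Remark}

\begin{document}

\title[The range of the depth formula]{The exact range of the depth formula
for modules with reducible complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ and $N$ be $\Tor$-independent modules over a local ring $A$, where $M$
has reducible complexity. We show that the integers $\depth M-\depth A$ and
$\depth(M\otimes_AN)-\depth N$ are either equal or both nonnegative, and that
every pair of integers with this property occurs. In particular, the depth
formula for such modules can fail by any amount, even over a Cohen-Macaulay
ring.
\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

Let $M$ and $N$ be nonzero finitely generated modules over a local ring $A$,
and suppose that they are \emph{$\Tor$-independent}, that is,
$\Tor^A_i(M,N)=0$ for $i>0$. The \emph{depth formula} is the equality
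\begin{equation}\label{depthform}
\depth M+\depth N=\depth A+\depth(M\otimes_AN).
\end{equation}
It was proved by Auslander \cite{Auslander} when $M$ has finite projective
dimension, by Huneke and Wiegand \cite{HunekeWiegand} over complete
intersections, and by Araya and Yoshino \cite{ArayaYoshino} and Iyengar
\cite{Iyengar} when $M$ has finite complete intersection dimension. For later
extensions in other directions, see \cite{ChristensenJorgensen,FerraroLyle}.
The formula is false in general: Kimura, Lyle, Otake and Takahashi \cite{KLOT}
found counterexamples over Gorenstein rings, and its two inequalities are
studied separately in \cite{KLS}.

Suppose now that $M$ has reducible complexity. Bergh and Jorgensen
\cite[Theorems 3.3, 3.5 and 3.6]{BerghJorgensen} proved (\ref{depthform}) over
a Cohen-Macaulay ring under any one of three extra hypotheses: $M$ is not
maximal Cohen-Macaulay, $N$ has finite Gorenstein dimension, or $N$ also has
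reducible complexity. Sadeghi \cite{Sadeghi}, and Celikbas, Sadeghi and
Taniguchi \cite{CST}, treated arbitrary local rings under the assumption that
$M$ has finite Gorenstein dimension, respectively that $\Ext^i_A(M,A)=0$ for
$i\gg0$. The strongest results are those of Celikbas, Kobayashi, Laverty and
Matsui \cite{CKLM}, who work with the larger class of modules of finite
reducing projective dimension. They prove the formula over any local ring when
$\depth M<\depth A$. They also state that over a Cohen-Macaulay ring no extra
hypothesis is needed \cite[Theorem 1.2]{CKLM}, and ask whether this is so over
every local ring \cite[Question 3.4]{CKLM}.

In this paper we determine exactly how much of the depth formula is true for
these modules. Put
$$g=\depth M-\depth A,\qquad e=\depth(M\otimes_AN)-\depth N,$$
so that (\ref{depthform}) reads $g=e$. Our main result is that \emph{a pair of
integers $(g,e)$ arises from $\Tor$-independent modules over a local ring,
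with $M$ of reducible complexity, if and only if}
\begin{equation}\label{range}
\min\{g,0\}=\min\{e,0\}.
\end{equation}
The necessity of (\ref{range}) is proved in Section \ref{secdepthformula}, for
all modules of finite reducing projective dimension. We also show there that
the full formula holds over an arbitrary local ring when $M$ has reducible
complexity one, and when either module has finite Gorenstein dimension.

The last two sections contain the proof of sufficiency, which is the main part
of the work. For all integers $0\le n<p\le d$ we construct a Cohen-Macaulay
local ring of dimension $d$, a maximal Cohen-Macaulay module $M$ with reducible
complexity, and a module $N$ which is $\Tor$-independent from $M$, such that
$\depth N=n$ and $\depth(M\otimes_AN)=p$. Thus the extra hypotheses of Bergh
and Jorgensen cannot simply be dropped, the question from \cite{CKLM} has a
negative answer, and \cite[Theorem 1.2]{CKLM} is not correct as stated. We
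locate the step in its proof that fails after Theorem \ref{CMcase}. The
smallest of our examples has complexity three, and we do not know whether the
formula holds in complexity two.

\section{Reducible complexity}\label{secredcx}

Local rings are commutative and Noetherian, and modules are finitely generated.
Let $(A,\m,k)$ be a local ring and $M$ an $A$-module. We write $\Omega^n_AM$
for the $n$th syzygy in the minimal free resolution of $M$, and $\beta^A_n(M)$
for the $n$th Betti number. The \emph{complexity} $\cx_AM$ is the infimum of
the integers $t\ge0$ for which $\beta^A_n(M)/n^{t-1}$ is bounded as
$n\to\infty$.

\begin{definition}
A \emph{reducing sequence} of length $r\ge0$ for $M$ consists of modules
$K_0=M,K_1,\dots,K_r$, where $\pd_AK_r<\infty$, and exact sequences
\begin{equation}\label{redseq}
0\to K_{t-1}^{a_t}\to K_t\to(\Omega_A^{n_t}K_{t-1})^{b_t}\to0
\qquad(1\le t\le r)
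\end{equation}
with $a_t,b_t\ge1$ and $n_t\ge0$. The module $M$ has \emph{finite reducing
projective dimension} if it has a reducing sequence
\cite{ArayaCelikbas,ArayaTakahashi}. It has \emph{reducible complexity} if it
has one with $a_t=b_t=1$ for all $t$ and
$\infty>\cx K_0>\cx K_1>\dots>\cx K_r=0$.
\end{definition}

This is the definition of reducible complexity used in \cite{BerghJorgensen}.
The original one in \cite{Bergh} also requires that the $K_t$ have the same
depth, which is automatic when $A$ is Cohen-Macaulay.

Complexes are graded homologically, and $\Sigma$ is the shift. For a complex
$X$ with bounded and finitely generated homology, put
$\depth X=\inf\{i\mid\Ext^i_A(k,X)\ne0\}$. Then $\depth\Sigma X=\depth X-1$.
If $\H(X)$ is nonzero of finite length, then $-\depth X$ is the top degree in
which it is nonzero. For a triangle $X\to Y\to Z\to\Sigma X$, the long exact
sequence of $\Ext_A(k,-)$ gives the \emph{depth lemma}:
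\begin{gather*}
\depth Y\ge\min\{\depth X,\depth Z\},\qquad
\depth X\ge\min\{\depth Y,\depth Z+1\},\\
\depth Y=\depth X\quad\text{if}\quad\depth Z\ge\depth X.
\end{gather*}
If $X$ is a perfect complex and $N$ is a module, then by Foxby \cite{Foxby}
(see also \cite[Corollary 2.2]{Iyengar})
\begin{equation}\label{foxby}
\depth X+\depth N=\depth A+\depth(X\lt_AN).
\end{equation}

We need the following form of a theorem of Shamash.

\begin{lemma}\label{shamash}
Let $Y$ be an $A$-module, let $f_1,\dots,f_t$ be an $A$-regular sequence in
$\m\cdot\ann Y$, and put $A'=A/(f_1,\dots,f_t)$. Then
$$\sum_i\beta_i^{A'}(Y)s^i=(1-s^2)^{-t}\sum_i\beta_i^A(Y)s^i,$$
and the natural map $\Ext^i_{A'}(Y,k)\to\Ext^i_A(Y,k)$ is surjective for all
$i$.
\end{lemma}

\begin{proof}
By induction we may assume that $t=1$. The equality is then due to Shamash
\cite{Shamash}; see \cite[Proposition 3.3.5]{Avramov}. In the change of rings
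exact sequence
$$\Ext^{i-2}_{A'}(Y,k)\to\Ext^i_{A'}(Y,k)\to\Ext^i_A(Y,k),$$
the image of the second map has dimension at least
$\beta_i^{A'}(Y)-\beta_{i-2}^{A'}(Y)=\beta^A_i(Y)$.
\end{proof}

We say that a free resolution $F$ is \emph{periodic from degree $c$} if
$F_{i+2}=F_i$ for $i\ge c$ and $\partial_{i+2}=\partial_i$ for $i>c$. It need
not be minimal. The next result is the source of all our examples. The
sequences in its proof are the familiar ones attached to the cohomology
operators of a regular sequence.

\begin{proposition}\label{source}
Let $(S,\mathfrak{n})$ be a Cohen-Macaulay local ring of dimension $c$, and let
$M$ be an $S$-module of finite length and infinite projective dimension, with a
free resolution which is periodic from degree $c$. Let $f_1,\dots,f_c$ be a
system of parameters in $\mathfrak{n}\cdot\ann M$, and put
$R=S/(f_1,\dots,f_c)$. Then the $R$-module $M$ has reducible complexity, and
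$\cx_RM=c+1$.
\end{proposition}

\begin{proof}
Put $S_i=S/(f_1,\dots,f_i)$, and write $\approx$ for isomorphism up to free
summands. Let $X$ be an $S_i$-module, where $i\ge1$, and let $H\to X$ be its
minimal free cover over $S'=S_{i-1}$. Then
$\Omega_{S_i}X=\Omega_{S'}X/f_iH$, so there are exact sequences
\begin{gather}
0\to H\xrightarrow{f_i}\Omega_{S'}X\to\Omega_{S_i}X\to0,\label{seqa}\\
0\to X\to\Omega_{S'}X/f_i\Omega_{S'}X\to\Omega_{S_i}X\to0.\label{seqb}
\end{gather}
The horseshoe lemma applied to (\ref{seqa}) gives
$\Omega_{S'}\Omega_{S_i}X\approx\Omega^2_{S'}X$, and hence
$\Omega_{S'}\Omega^t_{S_i}X\approx\Omega^{t+1}_{S'}X$ for all $t$. Note also
that $\Omega_{S'}S_i\cong S'$.

Define $M_c=M$ and $M_{i-1}=\Omega_{S_{i-1}}M_i$. By descending induction,
$M_i$ is a maximal Cohen-Macaulay $S_i$-module with
$M_i\approx\Omega_{S_i}^{c-i}M$. The Betti numbers of $M$ over $S$ are bounded
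and positive, so $\cx_{S_i}M_i=\cx_{S_i}M=i+1$ by Lemma \ref{shamash}. For
$0\le t\le c$ put $K_t=M_{c-t}\otimes_SR$. Then $K_0=M$ and $\cx_RK_t=c+1-t$.
For $X=M_i$, the modules in (\ref{seqb}) are maximal Cohen-Macaulay over $S_i$.
Reducing modulo $f_{i+1},\dots,f_c$ therefore gives exact sequences
$$0\to K_{t-1}\to K_t\to\Omega_RK_{t-1}\to0\qquad(1\le t\le c).$$

By periodicity $M_0\approx\Omega_S^2M_0$, and so $K_c\approx\Omega_R^2K_c$.
Write $K_c=K'\oplus H$, where $H$ is free and $K'$ has no free summand. The
module $\Omega^2_RK'$ is annihilated by the socle of the Artinian ring $R$, so
it has no free summand either. Thus $K'\cong\Omega^2_RK'$ by the Krull-Schmidt
theorem. Adding $H$ to the first two terms of the minimal free cover sequence
$0\to\Omega_R^2K'\to H'\to\Omega_RK'\to0$, we obtain an exact sequence
$0\to K_c\to K_{c+1}\to\Omega_RK_c\to0$ in which $K_{c+1}$ is free.
\end{proof}

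\section{The depth formula}\label{secdepthformula}

In this section $A$ is an arbitrary local ring, and $M$ and $N$ are nonzero
$A$-modules with $\Tor^A_i(M,N)=0$ for $i\gg0$. Put
$$g(M)=\depth M-\depth A,\qquad e(M,N)=\depth(M\lt_AN)-\depth N.$$
The equality $g(M)=e(M,N)$ is the \emph{derived depth formula}. For
$\Tor$-independent modules it is (\ref{depthform}). Our first result is
obtained by refining the depth lemma argument of \cite[Lemma 3.1]{CKLM}, so
that it needs no assumption on the depth of $M$.

\begin{theorem}[Depth formula - truncated form]\label{truncated}
Suppose that $M$ has a reducing sequence $K_0,\dots,K_r$. Then
$$\min\{g(M),0\}=\min\{e(M,N),0\}=-\pd_AK_r,$$
and $\Tor^A_i(M,N)=0$ for $i>\pd_AK_r$.
\end{theorem}

\begin{proof}
Consider an exact sequence $0\to M^a\to K\to(\Omega^n_AM)^b\to0$ with $a\ge1$.
Let $q$ be the largest integer with $\Tor_q^A(M,N)\ne0$. Since
$\Tor^A_i(\Omega_A^nM,N)=0$ for $i>q$, the integer $q$ is also the largest one
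with $\Tor^A_q(K,N)\ne0$.

Put $m=\min\{\depth(M\lt_AN),\depth N\}$. The depth lemma applied to the
triangles
$$\Omega_A^{i+1}M\lt_AN\to N^{\beta^A_i(M)}\to\Omega_A^iM\lt_AN\to$$
shows by induction that $\depth(\Omega^i_AM\lt_AN)\ge m$ for all $i\ge0$. Now
apply it to the given sequence, tensored with $N$. If $e(M,N)\le0$, then
$m=\depth(M\lt_AN)$, and we get $\depth(K\lt_AN)=m$. Otherwise $m=\depth N$,
and we get $\depth(K\lt_AN)\ge m$. In both cases
$\min\{e(K,N),0\}=\min\{e(M,N),0\}$.

It follows that neither $q$ nor $\min\{e(-,N),0\}$ changes along the reducing
sequence. For the last module we have $q\le\pd_AK_r$, and
$e(K_r,N)=-\pd_AK_r$ by (\ref{foxby}) and the Auslander-Buchsbaum formula.
This proves the statements involving $N$. The remaining one is the case $N=A$,
since $e(M,A)=g(M)$.
\end{proof}

Next we list the cases in which we can prove the full formula. Case (i) is
\cite[Proposition 3.2(i)]{CKLM}. Case (v) extends
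\cite[Theorem 3.3]{BerghJorgensen} and the main result of \cite{Sadeghi}.

\begin{theorem}[Depth formula - arbitrary local rings]\label{cases}
Suppose that $M$ has finite reducing projective dimension. Then
$$\depth M+\depth N=\depth A+\depth(M\lt_AN)$$
in each of the following cases:
\begin{enumerate}
\item[(i)] $\depth M<\depth A$,
\item[(ii)] $\depth(M\lt_AN)<\depth N$,
\item[(iii)] $M$ and $N$ are not $\Tor$-independent,
\item[(iv)] $M$ has a reducing sequence of length at most one, for example, $M$
has reducible complexity and $\cx M\le1$,
\item[(v)] $M$ or $N$ has finite Gorenstein dimension.
\end{enumerate}
\end{theorem}

\begin{proof}
In cases (i)--(iii), Theorem \ref{truncated} shows that $\pd_AK_r>0$, and hence
that $g(M)=e(M,N)=-\pd_AK_r$.

(iv) Length zero is covered by (\ref{foxby}). So let
$0\to M^a\to K\to(\Omega_A^nM)^b\to0$ be exact, with $\pd_AK<\infty$. In the
derived category, consider the composite
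$$M^b\to\Sigma^n(\Omega^n_AM)^b\to\Sigma^{n+1}M^a$$
of the truncation of a minimal free resolution and the connecting morphism.
Both of these have perfect cones, so the cone $D$ of the composite is perfect
by the octahedral axiom. The depth lemma for the triangle
$\Sigma^{n+1}M^a\to D\to\Sigma M^b\to$, and for its tensor product with $N$,
gives
$$\depth D=\depth M-n-1,\qquad\depth(D\lt_AN)=\depth(M\lt_AN)-n-1.$$
Now apply (\ref{foxby}) to $D$.

(v) For a module $X$ of finite Gorenstein dimension, the Tate homology modules
$\Tatetor^A_i(X,Y)$ are defined for all $i\in\mathbb{Z}$. They agree with
$\Tor^A_i(X,Y)$ for $i\gg0$, vanish if $X$ or $Y$ has finite projective
dimension, and have long exact sequences in both variables. By
\cite[Theorem 2.3]{ChristensenJorgensen}, if they all vanish, then the derived
depth formula holds for $X$ and $Y$.

If $N$ has finite Gorenstein dimension, put $T_i=\Tatetor^A_i(N,-)$. Otherwise
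$M$, and hence each $K_t$, has finite Gorenstein dimension, and we put
$T_i=\Tatetor^A_i(-,N)$. We have $T_i(K_r)=0$ for all $i$. If $T_i(K_t)=0$ for
all $i$, then (\ref{redseq}) gives
$T_i(K_{t-1})^{a_t}\cong T_{i+n_t+1}(K_{t-1})^{b_t}$ for all $i$. As
$T_i(K_{t-1})=0$ for $i\gg0$, all these modules vanish. By descending induction
$T_i(M)=0$ for all $i$.
\end{proof}

\begin{corollary}\label{inequality}
Let $A$ be Cohen-Macaulay, let $M$ and $N$ be $\Tor$-independent, and suppose
that $M$ has finite reducing projective dimension. Then
$$\depth M+\depth N\le\dim A+\depth(M\otimes_AN),$$
with equality if $M$ is not maximal Cohen-Macaulay.
\end{corollary}

\begin{proof}
Here $g(M)\le0$, so $g(M)=\min\{e(M,N),0\}$ by Theorem \ref{truncated}.
\end{proof}

\section{Modules of finite length with eventually periodic
resolutions}\label{secperiodic}

Fix an arbitrary field $k$. For two nonzero modules of finite length over a
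Cohen-Macaulay ring of dimension $c$, the derived depth formula says that the
last nonzero $\Tor$ is in degree $c$. This section is devoted to the proof of
the following result.

\begin{theorem}\label{periodic}
For every $j\ge1$ there exist a complete Cohen-Macaulay local $k$-algebra $S$
of some dimension $c>j$, and $S$-modules $M$ and $N$ of finite length, such
that $M$ has a free resolution which is periodic from degree $c$, and
$$\sup\{i\mid\Tor_i^S(M,N)\ne0\}=c-j.$$
For $j=1$ one can take $c=2$.
\end{theorem}

We shall start from a resolution over a hypersurface, and perturb its first $c$
differentials over a trivial extension, leaving the periodic part alone. Three
lemmas are needed. The first provides the complex of vector spaces that will
compute $\Tor^S(M,N)$. A bar denotes reduction modulo the variables
$y_1,\dots,y_c$.

\begin{lemma}\label{linear}
For every $j\ge1$ there exist an integer $c>j$, equal to $2$ if $j=1$, and
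\begin{enumerate}
\item[(i)] a minimal free resolution $P$ of a nonzero module of finite length
over $O=k[[y_1,\dots,y_c]]$,
\item[(ii)] a chain map $\Phi\colon P\to P$ with $\Phi^2=0$,
\item[(iii)] a $k$-linear map $\mu\colon\bar P\to\bar P$ of degree $-1$ with
$\mu\bar\Phi=0$,
\end{enumerate}
such that the last nonzero homology of the complex $(\bar P,\bar\Phi\mu)$ is in
degree $c-j$.
\end{lemma}

\begin{proof}
Consider pairs $(P,\Phi)$ as in (i) and (ii), in any number $c$ of variables,
with a decomposition of complexes $P=P^+\oplus P^-$ such that
$\Phi(P^\pm)\subseteq P^\mp$. Let $p_l$ be the dimension of $\bar P_l$, let
$r_l$ be the rank of $\bar\Phi$ on $\bar P_l$, and put
$$p(s)=\sum_ip_{c-i}s^i,\qquad r(s)=\sum_ir_{c-i}s^i,\qquad
h(s)=1-\frac{2r(s)}{p(s)}\in\mathbb{Q}[[s]].$$
The product of two such pairs, in disjoint sets of variables, is the completed
tensor product of $P$ and $P'$ over $k$, with the endomorphism
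$\Phi\otimes1+\epsilon\otimes\Phi'$, where $\epsilon=\pm1$ on $P^\pm$. It is
again such a pair. The polynomial $p-2r$ records the homology of $\bar P$ with
respect to $\bar\Phi$. By the K\"unneth formula, both $p$ and $p-2r$ are
multiplicative under products, and hence so is $h$.

For $m\ge1$, let $P^+$ and $P^-$ be the Koszul complexes on
$y_1^2,\dots,y_m^2$ and on $y_1,\dots,y_m$. Let $\Phi$ be zero on $P^-$, and
let it be the chain map $e_I\mapsto(\prod_{i\in I}y_i)e_I$ from $P^+$ to $P^-$.
For this pair $p=2(1+s)^m$ and $r=s^m$, so $h=1-\tau^m$ with $\tau=s/(1+s)$.

Let $\nu_m\ge1$ be the number of monic irreducible polynomials of degree $m$
over $\mathbb{F}_2$. Unique factorization gives the classical cyclotomic
identity
$$1-2\tau=\prod_{m\ge1}(1-\tau^m)^{\nu_m}.$$
Take for $(P,\Phi)$ the product of $\nu_m$ copies of the $m$th pair, for
$1\le m\le j$. Since $\nu_1=2$, the number $c=\sum_{m\le j}m\nu_m$ is as
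required. We have $h\equiv1-2\tau$, that is, $(1+s)r\equiv sp$, modulo
$s^{j+1}$. Comparing coefficients gives
$$r_c=0,\qquad p_l-r_l=r_{l-1}\quad\text{for }c-j<l\le c.$$
For these $l$ we can therefore choose $\mu_l\colon\bar P_l\to\bar P_{l-1}$,
vanishing on $\bar\Phi\bar P_l$, such that $\bar\Phi\mu_l$ induces an
isomorphism $\bar P_l/\bar\Phi\bar P_l\to\bar\Phi\bar P_{l-1}$. Put $\mu_l=0$
for all other $l$. Then $(\bar P,\bar\Phi\mu)$ is exact in degrees above $c-j$.
Its homology in degree $c-j$ is $\bar P_{c-j}/\bar\Phi\bar P_{c-j}$, which is
nonzero since $\bar\Phi$ is nilpotent.
\end{proof}

The second lemma will be used to lift $\mu$ to a map with coefficients in a
maximal Cohen-Macaulay module.

\begin{lemma}\label{lift}
Let $(E,\m,k)$ be a Cohen-Macaulay local ring, let $L$ be a resolution of an
$E$-module by finitely generated free modules, and let
$\gamma\colon L\to\Sigma^ck$ be a chain map, where $c\ge1$. Then there is an
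integer $n_0$ with the following property. If $E'$ is a $c$-dimensional
quotient of $E$ by a regular sequence in $\m^{n_0}$, then $\gamma$ factors as
$L\to\Sigma^cV\to\Sigma^ck$ for some maximal Cohen-Macaulay $E'$-module $V$.
\end{lemma}

\begin{proof}
Put $Y=\H_0(L)$, let $H$ be the minimal free resolution of $k$, and let $Z$ be
the module of cycles in $Y\otimes_EH_c$. By the Artin-Rees lemma there is an
$n$ with $Z\cap\m^n(Y\otimes_EH_c)\subseteq\m Z$. Since $\m Z$ consists of
boundaries, the map $\Tor_c^E(Y,k)\to\Tor_c^E(Y',k)$ is injective for
$Y'=Y/\m^nY$. Dually, $\Ext^c_E(Y',k)\to\Ext^c_E(Y,k)$ is surjective.

Put $n_0=n+1$. Let $L'$ be the minimal free resolution of $Y'$ over $E'$, and
let $\rho\colon L\to L'$ lift the surjection $Y\to Y'$. By the above and Lemma
\ref{shamash}, the induced map $\Ext^c_{E'}(Y',k)\to\Ext^c_E(Y,k)$ is
surjective. Hence $\gamma=\gamma'\rho+\gamma''\partial_c$ for a chain map
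$\gamma'\colon L'\to\Sigma^ck$ and a homomorphism
$\gamma''\colon L_{c-1}\to k$. Thus $\gamma$ factors through
$V=\Omega^c_{E'}Y'\oplus(L_{c-1}\otimes_EE')$, which is maximal Cohen-Macaulay.
\end{proof}

The third ingredient is a square-zero matrix which, on suitable modules, is
exact on columns but not on rows. This is an asymmetry between $\Tor$ and
$\Ext$ of the kind discovered by Jorgensen and \c{S}ega \cite{JorgensenSega}.
Put
\begin{gather*}
\Lambda=k[a,b_1,b_2,b_3]/\bigl((a^2)+(b_1,b_2,b_3)^2\bigr),\\
\beta=\begin{pmatrix}0&0&b_3\\b_1&0&0\\0&b_2&0\end{pmatrix},\qquad
\alpha=\begin{pmatrix}0&a-\beta\\a+\beta&0\end{pmatrix},\qquad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\end{gather*}
where the last three are $6\times6$ matrices written in $3\times3$ blocks. Then
$\alpha^2=0$ and $\alpha\sigma=-\sigma\alpha$. Call a $\Lambda$-module $U$
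\emph{exact} if the kernel of $\alpha$ on the columns $U^6$ equals its image.

Let $U^+$ and $U^-$ be the $\Lambda$-modules with $k$-basis
$w_1,w_2,w_3,aw_1,aw_2,aw_3$ which are annihilated by the square of the maximal
ideal, and in which, with indices modulo three,
$$b_lw_{l+1}=\pm aw_l,\qquad b_lw_i=0\quad\text{for }i\ne l+1.$$

\begin{lemma}\label{exact}
The modules $\Lambda$, $U^+$ and $U^-$ are exact. The rows
$w^+=(w_1,w_2,w_3,0,0,0)$ over $U^+$ and $w^-=(0,0,0,w_1,w_2,w_3)$ over $U^-$
satisfy $w^\pm\alpha=0$ and $w^\pm\sigma=\pm w^\pm$.
\end{lemma}

\begin{proof}
The ideal $(b_1,b_2,b_3)$ and the quotient of $\Lambda$ by it are free modules
over $k[a]/(a^2)$ on which the $b_l$ act as zero. They are exact, and hence so
is $\Lambda$.

Let $U=U^\pm$, let $U_0$ be the span of the $w_i$, and let $e_1,e_2,e_3$ be the
standard columns. On $U_0^3$ we have $\beta=a\eta$, where $\eta$ sends
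$w_{l+1}e_l$ to $\pm w_le_{l+1}$ and annihilates the other basis vectors
$w_ie_l$. Since $l\not\equiv l+2$ modulo three, $\eta^2=0$. So $a+\beta$ and
$a-\beta$ both map $U_0^3$ isomorphically onto $(aU_0)^3$. They annihilate
$(aU_0)^3$, and so $U$ is exact. Finally, the row $w=(w_1,w_2,w_3)$ satisfies
$w\beta=\pm aw$ over $U^\pm$, which gives the last statement.
\end{proof}

\begin{construction}\label{construction}
Fix $j\ge1$, and let $c,O,P,\Phi,\mu$ be as in Lemma \ref{linear}. Put
$P'=P_{\le c-1}$, a subcomplex of $P$.

\emph{Step 1: a resolution over a hypersurface.} Put $B=O[x]/(x^2)$, and regard
$P$ as a complex of $B$-modules, with $x$ acting as $\Phi$. Let $G$ be the
Shamash type complex of free $B$-modules given by
$$G_i=\bigoplus_{l\le i}(B\otimes_OP_l)\,t^{i-l},\qquad
\partial(pt^n)=(-1)^n\partial_P(p)\,t^n+\bigl(x+(-1)^n\Phi\bigr)(p)\,t^{n-1},$$
where $t$ is a formal symbol and $t^{-1}=0$. The sequences
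$$\cdots\to B\otimes_OP_l\xrightarrow{x+\Phi}B\otimes_OP_l
\xrightarrow{x-\Phi}B\otimes_OP_l\to P_l\to0$$
are exact, and remain so modulo $(y)$. Hence the $B$-linear augmentation
$\pi\colon G\to P$, with $\pi(pt^0)=p$ for $p\in P$ and $\pi(pt^n)=0$ for
$n>0$, is a surjective quasi-isomorphism, as is
$\bar\pi\colon\bar G\to\bar P$. So $G$ resolves the $B$-module $X=\H_0(P)$ of
finite length. It is periodic from degree $c$. The map $P\to G$ given by
$p\mapsto pt^0$ is an $O$-linear chain map. Since $P$ is minimal and
$\mu\bar\Phi=0$, the formula $\tilde\mu(g)=\mu(\overline{\pi(g)})$ defines a
$B$-linear chain map
$$\tilde\mu\colon G\to\Sigma(P'\otimes_Ok),$$
where $B$ acts on the target through $k$.

\emph{Step 2: lifting $\tilde\mu$.} Put
$E=k[[u_1,\dots,u_c,v_1,\dots,v_c]][x]/(x^2)$. We regard $E$ as a $B$-algebra
through $y_i\mapsto u_i$, and as an $O$-algebra through $y_i\mapsto v_i$. Since
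$X$ has finite length, $\Hom_O(P,O)$ has homology only at $\Hom_O(P_c,O)$.
Therefore $P''=\Sigma^{c-1}\Hom_O(P',O)$ is a free resolution of an $O$-module.
The complex $G\otimes_BE$ resolves $X[[v_1,\dots,v_c]]$, which is free over
$k[[v_1,\dots,v_c]]$. Hence
$$L=(G\otimes_BE)\otimes_E(E\otimes_OP'')$$
is a free resolution of an $E$-module. For an $E$-module $V$, adjunction
identifies chain maps $L\to\Sigma^cV$ with $B$-linear chain maps
$G\to\Sigma(P'\otimes_OV)$, naturally in $V$. Here $B$ acts on the target
through $V$.

Apply Lemma \ref{lift} to the chain map $L\to\Sigma^ck$ corresponding to
$\tilde\mu$. For $n\gg0$, put
$$C=E/(u_1^n-v_1^n,\dots,u_c^n-v_c^n).$$
This is a complete intersection of dimension $c$, and both
$u=u_1,\dots,u_c$ and $v=v_1,\dots,v_c$ are systems of parameters of $C$. We
obtain a maximal Cohen-Macaulay $C$-module $V$, a $C$-linear map
$\lambda\colon V\to k$, and a $B$-linear chain map
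$$\vartheta\colon G\to\Sigma(P'\otimes_OV)\qquad\text{with}\qquad
(1\otimes\lambda)\vartheta=\tilde\mu.$$

\emph{Step 3: replacing $x$ by a matrix.} Put $Q=\Lambda\otimes_kC$, a complete
Cohen-Macaulay local ring of dimension $c$, and put $\xi=\alpha+x\sigma$. Then
$\xi^2=0$. For a $Q$-module $W$, let $W^6_u$ be the $B$-module of columns over
$W$ on which $x$ acts as $\xi$ and $y_i$ acts as $u_i$. Define $W^6_v$ in the
same way, with $y_i$ acting as $v_i$.

Call $W$ \emph{good} if it is a finite direct sum of modules $U\otimes_kV'$,
with $U$ an exact $\Lambda$-module and $V'$ a maximal Cohen-Macaulay
$C$-module. The ring $Q$ is good by Lemma \ref{exact}. If $W$ is good, then
$W_u^6$ is a free $B$-module of finite rank. Indeed, for $W=U\otimes_kV'$ the
sequence $u$ is regular on $W$. A composition series of $V'/uV'$ gives a
filtration of $(W/uW)^6$ with factors $U^6$, on which $\xi$ acts as $\alpha$.
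So the kernel of $\xi$ on $(W/uW)^6$ equals its image, that is, $(W/uW)^6$ is
free over $B/(y)=k[x]/(x^2)$. It follows that $W_u^6$ is free over $B$. The
same holds for $W^6_v$.

Define complexes of free $Q$-modules
$$F^u=G\otimes_BQ^6_u,\qquad F^v=G\otimes_BQ_v^6.$$
For good $W$, the homology of $F^u\otimes_QW=G\otimes_BW^6_u$ has finite length
and is concentrated in degree zero, and similarly for $F^v\otimes_QW$.

\emph{Step 4: the perturbation.} Put $V^+=V$, and let $V^-$ be $V$ with the
action of $x$ replaced by its negative. Then
$$W_0=(U^+\otimes_kV^+)\oplus(U^-\otimes_kV^-)$$
is a good $Q$-module. For $z\in V$, let $\iota(z)=w^+\otimes z+w^-\otimes z$,
a row of six elements of $W_0$. The map $\iota$ is $k[[u,v]]$-linear, and
$\iota(z)\xi=\iota(xz)$ by Lemma \ref{exact}. The elements $w_1,w_2,w_3$ are
minimal generators of $U^\pm$. So for every row $r\in k^6$ there is a
$Q$-linear map $W_0\to k$ which, applied entrywise, sends $\iota(z)$ to
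$\lambda(z)r$ for all $z$.

Let $W_1$ be the direct sum of six copies of $W_0$. Let $I(z)$ be the
$6\times6$ matrix over $W_1$ whose $i$th row is $\iota(z)$, placed in the $i$th
copy. Then there is a $Q$-linear map $\ell_1\colon W_1\to k$ such that
\begin{equation}\label{matrix}
I(z)\xi=I(xz),\qquad\ell_1(I(z))=\lambda(z)J\qquad\text{for all }z\in V.
\end{equation}
For $g\in G$ and $q\in Q^6_u$, write $\vartheta(g)=\sum p_i\otimes z_i$, and
put
$$\theta_1(g\otimes q)=\sum p_it^0\otimes I(z_i)q\ \in\
G\otimes_B(W_1)^6_v=F^v\otimes_QW_1.$$
This is well defined, by the first equality in (\ref{matrix}) and the
$k[[u,v]]$-linearity of $I$. It gives a $Q$-linear chain map
$\theta_1\colon F^u\to\Sigma(F^v\otimes_QW_1)$. Since $P'$ is concentrated in
degrees below $c$, the map $\theta_1$ vanishes on $F^u_i$ for $i>c$.

The automorphism of $Q$ which interchanges $u_i$ and $v_i$, and fixes $x$ and
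$\Lambda$, turns $W_1,\ell_1,\theta_1$ into a good module $W_2$, a map
$\ell_2\colon W_2\to k$, and a chain map
$\theta_2\colon F^v\to\Sigma(F^u\otimes_QW_2)$.

\emph{Step 5: the ring and the modules.} Put $W=W_1\oplus W_2$, and let
$S=Q\ltimes W$ be the trivial extension. Put
$$F=(F^u\oplus F^v)\otimes_QS,$$
and let $\theta$ be the $S$-linear extension of $\theta_1+\theta_2$ to $F$. We
have $\partial\theta+\theta\partial=0$, and $\theta^2=0$ since $W^2=0$. We give
$F$ the differential $\partial+\theta$, and put $M=\H_0(F)$.

Finally, put $N=k[\varepsilon]/(\varepsilon^2)$. This is an $S$-module through
the surjective ring homomorphism $S\to N$ given by
$$a\mapsto\varepsilon,\qquad b_l,x,u_i,v_i\mapsto0,\qquad
(\omega_1,\omega_2)\mapsto(\ell_1(\omega_1)+\ell_2(\omega_2))\varepsilon
\quad\text{for }(\omega_1,\omega_2)\in W.$$
\end{construction}

\begin{proof}[Proof of Theorem \ref{periodic}]
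We use the notation of Construction \ref{construction}. Since $W$ is a maximal
Cohen-Macaulay $Q$-module, $S$ is a complete Cohen-Macaulay local ring of
dimension $c$. There is an exact sequence of complexes
$$0\to(F^u\oplus F^v)\otimes_QW\to F\to F^u\oplus F^v\to0,$$
in which the outer terms have the unperturbed differential $\partial$. As $Q$
and $W$ are good, Step 3 shows that $F$ is a free resolution of $M$, and that
$M$ has finite length. This resolution is periodic from degree $c$, because $G$
is and $\theta$ vanishes on $F_i$ for $i>c$.

It remains to compute the homology of $F\otimes_SN$. The homomorphism $S\to N$
sends $\xi$ to $\varepsilon J$. So $N^6_u=N^6_v$ is annihilated by $(y)$, and
since $J$ is invertible, the standard columns form a basis for it over
$k[x]/(x^2)$. By the second equality in (\ref{matrix}), each of $\theta_1$ and
$\theta_2$ induces the map
$$g\otimes q\mapsto\tilde\mu(g)t^0\otimes\varepsilon Jq
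=x\tilde\mu(g)t^0\otimes q$$
on $\bar G\otimes_BN^6$. Hence, as a complex of vector spaces, $F\otimes_SN$ is
a direct sum of six copies of $\bar G\oplus\bar G$ with the differential
$$(g,g')\mapsto\bigl(\partial g+x\tilde\mu(g')t^0,\
\partial g'+x\tilde\mu(g)t^0\bigr).$$
Put $\delta=\bar\Phi\mu$. Since $\bar\pi(x\tilde\mu(g)t^0)=\delta\bar\pi(g)$,
the map $\bar\pi\oplus\bar\pi$ is a surjective chain map from this complex to
$\bar P\oplus\bar P$ with the differential $(p,p')\mapsto(\delta p',\delta p)$.
On its kernel $\tilde\mu$ vanishes, so the kernel has the differential
$\partial$, and is exact by Step 1. Therefore
$$\dim_k\Tor^S_i(M,N)=12\dim_k\H_i(\bar P,\delta)\qquad\text{for all }i,$$
and the theorem follows from Lemma \ref{linear}.
\end{proof}

\section{Modules with reducible complexity which violate the depth
formula}\label{secexamples}

We now combine Proposition \ref{source} with Theorem \ref{periodic}. This first
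gives a module and a complex over an Artinian ring. In the spirit of
\cite{KLOT,KLS}, we then pass to modules over a ring of positive dimension.

\begin{proposition}\label{family}
Let $k$ be a field and let $j,d\ge1$. There exist a complete Cohen-Macaulay
local $k$-algebra $A$ of dimension $d$, a maximal Cohen-Macaulay $A$-module $M$
with reducible complexity, and $A$-modules $N_0,\dots,N_d$, each
$\Tor$-independent from $M$, such that
$$\depth N_n=n,\qquad\depth(M\otimes_AN_n)=\min\{n+j,d\}.$$
For $j=1$ one can take $\cx M=3$.
\end{proposition}

\begin{proof}
Take $S$ and $c$ as in Theorem \ref{periodic}, and call the two modules given
there $M_S$ and $N_S$. By (\ref{foxby}), the projective dimension of $M_S$ is
infinite. So by Proposition \ref{source} there is a system of parameters $f$ of
$S$ such that $M_S$ is a module over $R=S/(f)$ with reducible complexity $c+1$.
Put
$$A=R[[z_1,\dots,z_d]],\qquad M=M_S\otimes_RA.$$
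Then $M$ is maximal Cohen-Macaulay. It has reducible complexity $c+1$, since
$R\to A$ is flat and local.

Let $L$ be the tensor product over $S$ of the minimal free resolution of $N_S$
and the Koszul complex of $A$ on $z_1,\dots,z_d$. This is a complex of finitely
generated free $A$-modules. As $z_1,\dots,z_d$ is regular on $A$ and on $M$, we
have
$$\H_i(L)\cong\Tor_i^S(R,N_S),\qquad\H_i(M\otimes_AL)\cong\Tor^S_i(M_S,N_S).$$
The first of these is the Koszul homology of $f$ on $N_S$, whose last nonzero
module is in degree $c$. The last nonzero module of the second is in degree
$c-j$. All these modules have finite length, so
$$\depth L=-c,\qquad\depth(M\otimes_AL)=-c+j.$$

For $0\le n\le d$, put $s=c+n$ and $N_n=\Coker(L_{s+1}\to L_s)$. Then
$\Sigma^{-s}L_{\ge s}$ is a free resolution of $N_n$, and
$\Tor_i^A(M,N_n)=\H_{s+i}(M\otimes_AL)=0$ for $i>0$. For $Y=A$ and for $Y=M$ we
thus have a triangle
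$$\Sigma^{-s}(Y\otimes_AL)\to Y\otimes_AN_n\to
\Sigma^{1-s}(Y\otimes_AL_{<s})\to.$$
The third term is a bounded complex of maximal Cohen-Macaulay modules in
degrees at most zero, so its depth is at least $d$. The first term has depth
$n$ for $Y=A$, and depth $n+j$ for $Y=M$. The depth lemma gives
$\depth N_n=n$, and in particular $N_n\ne0$. It also gives
$\depth(M\otimes_AN_n)=n+j$ if $n+j\le d$. If $n+j>d$, it shows that the
nonzero module $M\otimes_AN_n$ has depth at least $d$, hence exactly $d$.
\end{proof}

Taking $j=p-n$, we find that nothing can be added to Corollary
\ref{inequality}.

\begin{theorem}[Failure of the depth formula - Cohen-Macaulay
case]\label{CMcase}
Let $k$ be a field and let $0\le n<p\le d$. There exist a complete
Cohen-Macaulay local $k$-algebra $A$ of dimension $d$ and $\Tor$-independent
$A$-modules $M$ and $N$, such that $M$ has reducible complexity and
$$\depth M=d,\qquad\depth N=n,\qquad\depth(M\otimes_AN)=p.$$
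If $p=n+1$, one can take $\cx M=3$.
\end{theorem}

\begin{remark}
Theorem \ref{CMcase} contradicts \cite[Theorems 1.2 and 3.3]{CKLM}. For maximal
Cohen-Macaulay $M$, the proof given there is an induction starting in dimension
at most one. The base case is \cite[Proposition 3.2(iii)]{CKLM}. It rests on
the assertion that, in a step $K_{t-1},K_t$ of a reducing sequence, the last
nonzero modules $\Tor^A_q(K_{t-1},N)$ and $\Tor^A_q(K_t,N)$ have the same depth
whenever the first has depth at most one. This assertion fails for $q=0$. In
Theorem \ref{CMcase} with $d=1$, the module $K_0\otimes_AN$ has depth one,
whereas $K_r$ is free and so $K_r\otimes_AN$ has depth zero.
\end{remark}

We can now prove the result stated in the introduction.

\begin{theorem}[Depth formula - the exact range]\label{exactrange}
For integers $g$ and $e$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\min\{g,0\}=\min\{e,0\}$,
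\item[(ii)] there exist a local ring $A$ and nonzero $\Tor$-independent
$A$-modules $M$ and $N$, with $M$ of reducible complexity, such that $g(M)=g$
and $e(M,N)=e$,
\item[(iii)] as in {\rm(ii)}, but with $M$ of finite reducing projective
dimension.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (i) by Theorem \ref{truncated}.
Assume (i). If $g=e<0$, take a regular local ring $A$ of dimension $-g$, with
$M$ its residue field and $N=A$.

Otherwise $g,e\ge0$. Apply Proposition \ref{family} with
$j=d=\max\{g,e,1\}$, so that every $M\otimes_AN_n$ has depth $d$. Put
$$A'=A\ltimes N_{d-g},\qquad M'=M\otimes_AA',$$
and regard $N'=N_{d-e}$ as an $A'$-module through the projection $A'\to A$.
Since $M$ and $A'$ are $\Tor$-independent over $A$, the proof of Theorem
\ref{truncated} shows that $A'$ is $\Tor$-independent from all the modules in a
reducing sequence for $M$. So $-\otimes_AA'$ preserves the exact sequences
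(\ref{redseq}) and the minimal free resolutions of their terms, and $M'$ has
reducible complexity over $A'$. Moreover,
$M'\lt_{A'}N'\simeq M\lt_AN_{d-e}$. Hence $M'$ and $N'$ are $\Tor$-independent,
and
$$\depth A'=d-g,\qquad\depth N'=d-e,\qquad
\depth M'=\depth(M'\otimes_{A'}N')=d.\qedhere$$
\end{proof}

\begin{remark}
In \cite[Section 4]{BerghJorgensen}, reducible complexity is also defined for
complexes, by means of triangles $X\to\Sigma^nX\to K\to\Sigma X$ with $n>0$. As
in the proof of Theorem \ref{cases}(iv), the derived depth formula passes from
$K$ to $X$, so it holds for every complex with reducible complexity in this
sense. The modules $M$ in Theorem \ref{CMcase} therefore have reducible
complexity as modules but not as complexes, although the two notions are
identified in that section. The reason is that the module $K_1$ agrees with a
shifted cone only up to a perfect complex, and the next cohomology class need
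not lift from $K_1$ to that cone.
\end{remark}

\end{document}
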